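# The stability spectrum of tame abstract elementary classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that a stable LS(K)-tame abstract elementary class with a monster model and LS(K) < ℵ_ω has a cardinal τ such that, for all large λ, it is stable in λ exactly when λ^{<τ} = λ. For arbitrary LS(K), the failure of this statement is equiconsistent with a measurable cardinal. We also determine all possible classes of local character cardinals, and we remove the locality hypothesis from the Baldwin–Kueker–VanDieren stability transfer theorem.

## 1. Introduction

Shelah's stability spectrum theorem says that a stable complete first-order theory is stable in λ exactly when λ ≥ λ(T) and λ^{<κ(T)} = λ. We study the corresponding problem for abstract elementary classes (AECs).

A *tame class* is an LS(K)-tame AEC K with amalgamation, joint embedding and arbitrarily large models. For a stability cardinal λ, let 𝓛_λ be the class of regular δ with the following property. Whenever (M_i)_{i<δ} are models of size λ, each universal over the earlier ones, every type over their union does not λ-split over some M_i. Following Vasey [V2], put χ(K) = ⋃_λ 𝓛_λ.

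### Previous results

Let K be a tame class that is stable in μ.

- Grossberg and VanDieren [GV] proved stability in every λ = λ^μ.
- Baldwin, Kueker and VanDieren [BKV] proved stability in each μ^{+n}. For μ = ℵ₀ they proved stability in all cardinals, assuming also ω-locality.
- Vasey [V2] proved, assuming the singular cardinal hypothesis (SCH), that K is stable in a large λ exactly when cf λ ∈ χ(K). He asked for a description of the spectrum in ZFC [V2, Question 1.1]. He also left open whether χ(K) can have gaps. It has none if splitting is continuous; see [V2] and [Le].
- For (<ℵ₀)-tame classes not stable on a tail, Boney [B2, §6] obtained instability whenever λ < λ^{ℵ₀}.

### New results

For regular σ, an ultrafilter U on δ is *σ-indecomposable* if every function δ → σ is bounded on a set in U. Otherwise it is *σ-decomposable*.

**Theorem A.** Let K be a stable tame class and τ = min χ(K).

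1. If K is stable in λ, then λ^{<τ} = λ.
2. Assume one of the following:
   - (i) LS(K) < ℵ_ω;
   - (ii) τ = ℵ₀ and no cardinal ≤ LS(K) is measurable;
   - (iii) there is no inner model with a measurable cardinal.

   Then χ(K) consists of all regular cardinals ≥ τ. Moreover, for all sufficiently large λ, K is stable in λ if and only if λ^{<τ} = λ.

**Theorem B.** A set B of regular cardinals is the complement of χ(K), for some stable tame class K, if and only if every δ ∈ B carries a uniform ultrafilter that is σ-indecomposable for all regular σ ∉ B.

**Theorem C.** For every uniform ultrafilter U on an infinite cardinal δ, there is a tame class K_U such that, for all λ ≥ 2^{2^δ},
$$\sup_{\|M\|=\lambda}|S(M)|=|\lambda^\delta/U|.$$
The existence of a stable tame class whose spectrum is not eventually of the form {λ : λ^{<τ} = λ} is equiconsistent with a measurable cardinal. So is the existence of a gap in some χ(K).

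**Theorem D.** An ℵ₀-tame, ℵ₀-stable AEC with amalgamation and LS(K) = ℵ₀ is stable in every infinite cardinal.

We do not bound the threshold in Theorem A(2). Outside its three cases, we do not give a full description of the spectrum without SCH.

### Method

The starting point is Boney's idea [B1] that a long type is coded by a branch through a tree whose branching is bounded by the number of 1-types. Thus stability for elements controls tuples of every length, although tameness is assumed only for elements.

We feed such branch codes into an instance of the weak diamond that holds in ZFC. This produces towers of models with unique amalgams, from which we extract an ultrafilter. The use of weak diamonds to obtain unique amalgams goes back to Shelah [S2]. Theorem D has a separate proof, by absoluteness.

## 2. Conventions and quoted results

In §§2–6, K is a stable tame class, ν = LS(K), and μ ≥ ν is its least stability cardinal. We work in a monster model.

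A map is *elementary* if it extends to an automorphism. The union of a chain of elementary maps whose domains are models is elementary. We regard maps as tuples, and write b ≡_Z b′ if an automorphism fixing Z pointwise sends b to b′.

If N is ρ-saturated, with ρ > ν, then any set of size < ρ can be moved into N over any subset of N of size < ρ.

We use the following facts.

**F1** ([S2, II.1.16], [GV]). Suppose (M_α)_{α<λ} is an increasing sequence of models of size λ, and M_{α+1} realizes all types over M_α. Then the union is universal over M₀. So universal extensions exist in stability cardinals. For regular δ ≤ λ, the unions of the δ-sequences in the definition of 𝓛_λ are all isomorphic, by back and forth.

**F2** ([S1, 3.3], [GV, §6]). Every type over a model of size ≥ μ does not μ-split over some submodel M₀ of size μ. Two types over the same model that do not μ-split over M₀ are equal if they agree on a universal extension of M₀. The class K is stable in every λ = λ^μ.

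**F3** ([B1]). If λ = λ^{μ+|α|}, there are at most λ types of length α over a model of size λ.

**F4** ([S1, §4] with F3; see [V1]). For each α, there is a bound on the lengths of sequences of α-tuples that are ordered by an automorphism-invariant relation.

**F5** ([V2, §4]). The classes 𝓛_λ increase with λ and contain all regular cardinals above μ. If δ ∈ χ(K), then K is stable in every sufficiently large limit of stability cardinals that has cofinality δ.

**F6** ([BV]; see [V2, Fact 4.10]). For arbitrarily large ρ, every increasing sequence of ρ-saturated models whose length has cofinality in χ(K) has a ρ-saturated union.

Our main technical result is the following.

**Theorem 2.1.** Let δ ∉ χ(K) be regular.

(a) If K is stable in λ and λ^{<δ} = λ, then λ^δ = λ.

(b) There is a uniform ultrafilter U on δ such that |λ^δ/U| = λ for all sufficiently large stability cardinals λ. It is σ-indecomposable for every σ ∈ χ(K).

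The last sentence follows from the rest of (b), F5 and the next lemma.

**Lemma 2.2.** Let U be an ultrafilter on δ, and let λ > δ be a singular strong limit of cofinality σ. Then |λ^δ/U| = λ if and only if U is σ-indecomposable.

*Proof.* If U is σ-indecomposable, every function δ → λ is bounded modulo U. So there are only λ classes.

Otherwise, let h : δ → σ be unbounded on every set in U. Let (λ_ξ)_{ξ<σ} be an increasing sequence of cardinals cofinal in λ. Given x_α ∈ λ^δ for α < λ, choose x(j) different from x_α(j) for all α < λ_{h(j)}. Then x differs from every x_α modulo U. ∎

## 3. Long tuples

We fix several parameters.

Consider triples (M₀, M₁, r), where M₁ is universal over M₀, both have size μ, and r ∈ S(M₁). Call an extension of r *free* if it does not μ-split over M₀. Up to isomorphism there is only a set of such triples. So we can fix θ = θ^μ such that, whenever r has no free extension to some model containing M₁, there is such a model of size ≤ θ.

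Put Λ = 2^θ, and let κ be least with 2^κ > Λ. Then θ < κ ≤ Λ and Λ^{<κ} = Λ. Also κ is regular, since 2^κ = (2^{<κ})^{cf κ}. **Small** will mean of size less than κ.

By F4, fix ℓ ≥ κ with the following property. There are no small tuples b_α, c_α (α < ℓ), of lengths independent of α, and no invariant relation Φ such that
$$\Phi(b_\alpha,c_\beta)\iff\beta\le\alpha.$$

Finally, fix ρ > ℓ and a ρ-saturated model P satisfying:

**(E)** For every small A ⊆ P, every small tuple b and every set Y, there is Y′ ≡_A Y such that each small subset of Y′ can be moved into P over A ∪ b.

This holds whenever ρ is large enough. Indeed, for fixed A, b and P, the assertion depends only on the set of types of the tuples (A, b, y), with y ⊆ P small. There is only a set of such sets. Take ρ above the size of one counterexample Y for each set that has a counterexample. If P is ρ-saturated, no Y of size < ρ is a counterexample, so there is none.

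**Lemma 3.1.** For every small Y and every model N, there is a small W ≺ N such that b ≡_W b′ implies b ≡_Y b′ for all small tuples b, b′ in N.

*Proof.* Otherwise there are an increasing continuous sequence of small W_α ≺ N (α < κ) and tuples b_α, b′_α in W_{α+1} that have the same type over W_α but not over Y.

For η ∈ 2^α, choose elementary maps h_η on W_α, increasing along branches, with h_{η0}(b_α) = h_{η1}(b′_α). Their ranges lie in a model M of size Λ. For η ∈ 2^κ, extend the union along η to an automorphism h_η.

Suppose η and η′ first differ at α, with η(α) = 0. If an automorphism ψ fixed M and sent h_η(Y) to h_{η′}(Y), then h_{η′}^{-1}ψh_η would fix Y and send b_α to b′_α. So the tuples h_η(Y) have 2^κ > Λ types over M, contrary to F3. ∎

The next lemma is the weak diamond of Devlin and Shelah [DS], in the form we need.

**Lemma 3.2.** Given functions c_η : κ → Λ for η ∈ 2^κ, there are η, η′ and a limit α < κ such that η↾α = η′↾α and c_η↾α = c_{η′}↾α, but η(α) ≠ η′(α).

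*Proof.* Otherwise (η↾α, c_η↾α) determines η(α) at every limit α.

Starting with any η_∅, define η_s for s ∈ θ^{<ω} by recursion on the length of s. For every limit α, require that (η_{s⌢i}(α))_{i<θ} code the restriction of (η_s, c_{η_s}) to α + ω, under a fixed injection into 2^θ.

By induction on limit α, the restrictions to ω of all the pairs (η_s, c_{η_s}) determine their restrictions to α. So η_∅ has at most Λ possible values, a contradiction. ∎

**Lemma 3.3.** There is a function F, from sets of size ≤ μ to sets of size ≤ θ, with the following property. If X is a model of size θ closed under F, then X ∩ P is a model of size θ and X is universal over it.

*Proof.* Choose increasing θ⁺-saturated models P^α (α < θ) such that P⁰ = P and P^{α+1} realizes all types over P^α. Let F(∅) contain θ elements of P. For every α, also require the following.

- If Z ⊆ P^α, then F(Z) contains a submodel of P^α of size μ that includes Z.
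- If M₀ ≺ P^α has size μ, then F(M₀) contains a model M₁ ≺ P^α of size μ that is universal over M₀.
- For each triple (M₀, M₁, r) with M₁ ≺ P^α, if r has a free extension to P^α, then F(M₁) contains a realization of one in P^{α+1}. Otherwise F(M₁) contains a model Q of size ≤ θ, with M₁ ≺ Q ≺ P^α, to which r has no free extension.

Let X be closed under F. Each X ∩ P^α is a directed union of models, hence a model.

Let q ∈ S(X ∩ P^α). By F2 and closure, q is a free extension of r for some triple with M₁ ≺ X ∩ P^α. The second alternative in the last requirement is impossible, since q↾Q would be free. So, by the uniqueness in F2, q is realized in X ∩ P^{α+1}. Now apply F1. ∎

## 4. Rigid towers

Fix a regular δ ∉ χ(K). By F5, δ ≤ μ. Let Σ be the set consisting of 0 and the successor ordinals below δ. A *chain* is an increasing continuous sequence of models.

A *tower* R is a chain (R_j)_{j≤δ+1} of small models, together with elementary maps k_j on R_{j+1}, for j ∈ Σ, such that k_j(R_j) ⊆ P. We call the k_j *charts*.

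A tower T *extends* R if its models and charts extend those of R. Increasing unions of fewer than κ towers are towers.

Fix a tower R and j ∈ Σ. An elementary map e defined on R_{j+1} is *j-generic over Y* if, for every small Y₀ ⊆ Y, some automorphism φ satisfies
$$\varphi e=k_j\ \text{ on }R_{j+1},\qquad \varphi(Y_0)\subseteq P.$$
This notion is invariant under automorphisms, and is unchanged if e(R_j) is added to Y. By (E), every elementary map on R_j has an extension that is j-generic over any given set.

An elementary map e on R_γ is *strong* into a chain (M_j)_{j≤γ} if e(R_j) ⊆ M_j for all j ≤ γ, and e is j-generic over M_j for all j ∈ Σ ∩ γ. In that case e is also strong into a chain of small submodels of the M_j. This smaller chain can be chosen to contain any given small subset of M_γ.

If the M_j are small, the witnesses to genericity supply charts k′_j for this chain with k′_j e = k_j. So the next lemma applies to strong maps into small chains.

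**Lemma 4.1.** Let γ ≤ δ + 1, and let (M_j)_{j≤γ} be a small chain with charts k′_j for j ∈ Σ ∩ γ. Let e be elementary on R_γ, with e(R_j) ⊆ M_j and k′_j e = k_j. Then some automorphism π with πe = id carries this chain, with its charts, onto an initial segment of a tower extending R.

*Proof.* Continue the chain and the map by recursion, taking unions at limits.

At j ∈ Σ, extend k_j e^{-1}↾e(R_j) to an automorphism φ with φ(M_j) ⊆ P. Define e = φ^{-1}k_j on R_{j+1}. Take a small M_{j+1} containing M_j ∪ e(R_{j+1}), with chart φ↾M_{j+1}.

At a limit j, extend e to R_{j+1} arbitrarily and choose M_{j+1} in the same way. At the end, let π extend e^{-1}. ∎

**Lemma 4.2.** There are a tower R, a model A ≺ R_δ of size μ and a type p ∈ S(A) such that p is omitted in T_δ for every tower T extending R.

*Proof.* Suppose not. Then every tower R of size θ has extensions T of size θ accomplishing either of the following tasks.

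1. Realize in T_δ a given type over a submodel of R_δ of size μ.
2. For given j ∈ Σ and Z of size ≤ θ, arrange that Z ⊆ k_j(T_{j+1}) and Z ∩ P ⊆ k_j(T_j).

For the second task, extend k_j to an automorphism φ and keep the levels below j. At level j, put the φ-preimage of a small submodel of P containing k_j(R_j) ∪ (Z ∩ P). At level j + 1, put a small model containing the new level j, R_{j+1} and φ^{-1}(Z). Use φ as the chart at j, and extend the preceding chart, if there is one, arbitrarily. Then apply Lemma 4.1. For both tasks, Löwenheim–Skolem reduces the extension to size θ.

Since θ^μ = θ, we can perform these tasks in μ⁺ rounds of θ steps. We obtain a tower T of size θ such that:

- T_δ is μ⁺-saturated;
- for j ∈ Σ, the model k_j(T_{j+1}) is closed under F and meets P exactly in k_j(T_j).

By Lemma 3.3, T_{j+1} is universal over T_j for j ∈ Σ. So, by F1, every sequence (M_i)_{i<δ} as in the definition of 𝓛_θ has a μ⁺-saturated union.

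Since δ ∉ 𝓛_θ, some type q over such a union θ-splits over every M_i. By tameness, there are automorphisms f_i fixing M_i and models A_i of size ν such that A_i and f_i(A_i) lie in the union and f_i(q↾A_i) ≠ q↾f_i(A_i).

Some b in the union realizes q over all the sets A_i ∪ f_i(A_i). But b lies in some M_i, so f_i fixes b. This is a contradiction. ∎

Call a tower R *rigid* if it satisfies the following two conditions.

**(R1)** Let j ∈ Σ. If two elementary maps on R_{j+1} agree on R_j and are j-generic over a small set Z, then they have the same type over Z.

**(R2)** Let j ≤ δ be a limit. If a map on R_j is strong into a small chain (M_l)_{l≤j}, then all its elementary extensions to R_{j+1} have the same type over M_j.

**Proposition 4.3.** Every tower has a rigid extension.

*Proof.* First, it suffices to check (R1) when Z is a model containing the image of R_j. To see this, let φ and φ′ witness the genericity of e and e′ over a small set Z ⊇ e(R_j). Choose a small model Z⁺ with Z ⊆ Z⁺ ≺ φ^{-1}(P). Choose ψ fixing Z with ψ(Z⁺) ⊆ φ′^{-1}(P). Then e and ψ^{-1}e′ agree on R_j and are generic over Z⁺. If they have the same type over Z⁺, then e ≡_Z e′.

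Next we show that a nonrigid R has extensions T⁰ and T¹, a level j ≤ δ and an elementary bijection g : T⁰_j → T¹_j fixing R_j, such that

(†) no automorphism extending g fixes R_{j+1} pointwise.

A failure of either condition gives a small chain (M_l)_{l≤j} and maps e₀, e₁ on R_{j+1} that agree on R_j but have different types over M_j. For (R1), take M_l = e₀(R_l) for l < j and M_j = Z. Each e_t is strong into a continuation of this chain by one small model. Apply Lemma 4.1 to each, obtaining towers T^t and automorphisms π_t. Then g = π₁π₀^{-1}↾T⁰_j satisfies (†).

Now suppose some tower has no rigid extension. Build a tree of extensions R^ζ, for ζ ∈ 2^{<κ}, taking unions at limits. Let R^{ζ0}, R^{ζ1}, j(ζ) and g_ζ witness (†) for R^ζ.

For each j ≤ δ, choose elementary maps h^j_ζ on R^ζ_j, increasing along branches, such that
$$h^j_{\zeta0}=h^j_{\zeta1}\,g_\zeta\qquad\text{when }j=j(\zeta).$$
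All their ranges lie in a model M of size Λ. By stability in Λ, there is M* of size Λ universal over M.

For η ∈ 2^κ, extend the union of the maps h^j_{η↾β} to an elementary map
$$f^j_\eta:\ \bigcup_{\beta<\kappa}R^{\eta\restriction\beta}_{j+1}\longrightarrow M^*.$$
Code these long tuples by the branch
$$c_\eta(\beta)=\big(f^j_\eta\restriction R^{\eta\restriction\beta}_{j+1}\big)_{j\le\delta}.$$
There are at most Λ possible values c_η(β).

Take η, η′ and α from Lemma 3.2, with η(α) = 0. Put ζ = η↾α and j = j(ζ). Since α is a limit, f^j_η and f^j_{η′} agree on R^ζ_{j+1}. Extend both to automorphisms. Then (f^j_{η′})^{-1}f^j_η fixes R^ζ_{j+1} and extends g_ζ, contrary to (†). ∎

Take R, A and p from Lemma 4.2. Enlarge R_{δ+1} to contain a realization a of p, and pass to a rigid extension, again called R. Fix these objects. By Lemma 4.1:

**(O)** If e is strong into a small chain (M_j)_{j≤δ}, then M_δ omits e(p).

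For e strong into any chain (N_j)_{j≤δ}, define
$$q_e=\operatorname{tp}(\hat e(a)/N_\delta),$$
where ê is an elementary extension of e to R_{δ+1}. By tameness and (R2), applied to small subchains, q_e does not depend on ê. It extends e(p).

**Lemma 4.4.** Let j ∈ Σ, let N be ρ-saturated and let Y be small. Here "generic" means j-generic.

(a) Every elementary e : R_j → N extends to a map R_{j+1} → N that is generic over Y.

(b) There is a small W ≺ N such that every map R_{j+1} → N that is generic over W is generic over Y.

(c) Let Z be any set containing e′(R_j). If e is generic over Z and e′ is generic over Z ∪ e(R_{j+1}), then e is generic over Z ∪ e′(R_{j+1}).

*Proof.* (a) Suppose not. Choose c_α and b_α in N by recursion on α < ℓ. Let c_α have the type of Y over e(R_j) and all earlier b_β. Let b_α extend e and be generic over all c_β with β ≤ α. Such a b_α exists by (E), and saturation moves it into N.

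For α < β, the map b_α is not generic over c_β, because it is not generic over Y. This contradicts the choice of ℓ.

(b) Take W from Lemma 3.1, and let e : R_{j+1} → N be generic over W. By (a), e↾R_j has an extension e′ into N that is generic over W ∪ Y. By (R1), e ≡_W e′. Hence e ≡_Y e′.

(c) We may assume Z is small. Let φ witness that e is generic over Z. By (a), e′↾R_j has an extension e″ into φ^{-1}(P) that is generic over Z ∪ e(R_{j+1}). By (R1), e″ and e′ have the same type over this set. Since φ witnesses that e is generic over Z ∪ e″(R_{j+1}), the claim follows. ∎

## 5. The ultrafilter

A *pair* consists of a chain (N_j)_{j≤δ}, with N_j κ-saturated for j ∈ Σ, and two strong maps e, f on R_δ into it. Put
$$I(e,f)=\{j\in\Sigma: f\text{ is }j\text{-generic over }N_j\cup e(R_{j+1})\}.$$

**Proposition 5.1.** Let (N^t, e^t, f^t), for 1 ≤ t ≤ n, be pairs such that the sets I(e^t, f^t) cover a final segment of Σ. Suppose q_{e^t} = q_{f^t} for all t < n. Then q_{e^n} does not extend f^n(p).

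*Proof.* Choose a successor i < δ such that Σ ∖ i is covered. Choose small subchains M^t of N^t into which e^t and f^t are strong.

There is a chain N, with N_j ρ-saturated for j ∈ Σ, into which the identity on R_δ is strong. To get one, build such a chain together with a strong map, using (E), and then apply an automorphism.

We glue the pairs end to end inside N. Precisely, we construct small chains L and Y, elementary maps u^t on M^t_δ, and maps d⁰, …, dⁿ on R_δ such that:

1. L_j ≺ N_j and u^t(M^t_j) ⊆ L_j;
2. d⁰ = id, u^t e^t = d^{t−1} and u^t f^t = d^t;
3. every d^t is strong into L;
4. L_j ≺ Y_j, with equality for j < i, and a ∈ Y_i;
5. dⁿ is strong into Y.

We proceed by levels, taking unions at limits. At each nonlimit level we define the maps in order of t, and then choose the models of L and Y to satisfy (1) and (4). At level 0, saturation of N₀ provides the maps.

Suppose level j has been constructed. In each case below, d^{t−1} is already defined on R_{j+1}, and û denotes an automorphism extending u^t↾M^t_j. We adjust û by composing it with automorphisms. Its final restriction to M^t_{j+1} defines u^t, and then d^t = u^t f^t.

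*Case 1: j is a limit.* By (R2), adjust û over u^t(M^t_j) so that ûe^t = d^{t−1} on R_{j+1}. Then move û(M^t_{j+1}) into N_{j+1} over L_j ∪ d^{t−1}(R_{j+1}).

*Case 2: j ∈ Σ.* Take W from Lemma 4.4(b) for N_{j+1} and Y_j, enlarged to contain L_j. If j ≥ i, choose s with j ∈ I(e^s, f^s). If j < i, put s = n + 1. Let W_t = L_j for t < s, and W_t = W for t ≥ s.

We make each d^t j-generic over W_t. This already holds for d⁰.

Suppose t ≠ s, so that W_{t−1} = W_t. By saturation of N^t_j, choose û with W_t ⊆ û(N^t_j). Then ûe^t and ûf^t are both generic over W_t. By (R1), adjust û over W_t so that ûe^t = d^{t−1} on R_{j+1}. Then move û(M^t_{j+1}) into N_{j+1} over W_t ∪ d^{t−1}(R_{j+1}). Both adjustments keep ûf^t generic over W_t.

Suppose t = s. By (R1), adjust û over u^s(M^s_j) so that ûe^s = d^{s−1} on R_{j+1}. Since j ∈ I(e^s, f^s), the map ûf^s is generic over
$$Z=u^s(M^s_j)\cup d^{s-1}(R_{j+1}).$$
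By Lemma 4.4(a), extend d^s↾R_j to a map d^s : R_{j+1} → N_{j+1} that is generic over W ∪ Z. By (R1), adjust û over Z so that ûf^s = d^s on R_{j+1}. Then move û(M^s_{j+1}) into N_{j+1} over Z ∪ d^s(R_{j+1}).

Now dⁿ is j-generic over Y_j. For j < i this holds because Y_j = L_j, and for j ≥ i it holds by the choice of W. This completes the construction.

Let t < n. Since q_{e^t} = q_{f^t}, the maps e^t and f^t have extensions to R_{δ+1} that agree at a. Applying an automorphism extending u^t shows the same for d^{t−1} and d^t. Hence, over L_δ,
$$q_{d^0}=q_{d^1}=\dots=q_{d^{n-1}}.$$
If q_{e^n} extended f^n(p), then applying an automorphism extending uⁿ would show that this common type extends dⁿ(p). But a realizes q_{d⁰} and lies in Y_δ. By (5), this contradicts (O). ∎

**Proof of Theorem 2.1.** By Proposition 5.1, no finite union of sets I(e, f) with q_e = q_f covers a final segment of Σ. So there is an ultrafilter U on δ that contains all final segments of Σ and none of these sets. It is uniform.

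Let λ ≥ κ be a stability cardinal. Every model of size λ has a κ-saturated extension of size λ, obtained from κ successive universal extensions. Build a chain (N_j)_{j≤δ} of models of size λ, with N_j κ-saturated for j ∈ Σ. For j ∈ Σ, arrange also that N_{j+1} contains a chain (N_j^v)_{v<λ} with N_j^0 = N_j and N_j^{v+1} universal over N_j^v.

For x ∈ λ^δ, construct a strong map e_x into N such that e_x↾R_j depends only on x↾j. Start with a fixed map R₀ → N₀. At j ∈ Σ, extend it to a map R_{j+1} → N_j^{x(j)+1} that is j-generic over N_j^{x(j)}. At a limit j < δ, take the union and extend it into N_{j+1} by saturation. Then
$$j\in\Sigma\ \text{ and }\ x(j)<y(j)\quad\Longrightarrow\quad j\in I(e_x,e_y).$$
By Lemma 4.4(c), the same conclusion holds whenever j ∈ Σ and x(j) ≠ y(j).

If x and y differ modulo U, then I(e_x, e_y) ∈ U, so q_{e_x} ≠ q_{e_y}. Thus |λ^δ/U| ≤ |S(N_δ)| ≤ λ. This proves (b).

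For (a), let λ₀ = λ₀^{<δ} be any stability cardinal. Perform the construction with a stability cardinal λ ≥ λ₀ + κ. Fix an injection c of the tree λ₀^{<δ} into λ. For η ∈ λ₀^δ, put x_η(j) = c(η↾j) and e_η = e_{x_η}.

If η ≠ η′, then I(e_η, e_{η′}) contains a final segment of Σ. By Proposition 5.1 with n = 1, q_{e_η} does not extend e_{η′}(p), whereas q_{e_{η′}} does. So these types are pairwise distinct over ⋃_η e_η(A).

The set e_η(A ∩ R_j) depends only on η↾j. Hence this union has size at most λ₀^{<δ}·μ = λ₀. Stability in λ₀ now gives λ₀^δ = λ₀. ∎

## 6. Proof of Theorem A

**Part (1).** Let K be stable in λ, and let δ be least with λ^δ > λ. Then δ is regular and λ^{<δ} = λ. By Theorem 2.1(a), δ ∈ χ(K). So τ ≤ δ and λ^{<τ} = λ.

**Part (2): there are no gaps.** Suppose δ > τ is regular and δ ∉ χ(K).

We first show that δ ≤ ν. Choose a stability cardinal λ with τ ∈ 𝓛_λ, and let (M_i)_{i<δ} and q witness δ ∉ 𝓛_λ. By tameness, splitting over M_i is witnessed on a model A of size ν and its image f(A), where f is an automorphism fixing M_i.

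If δ > ν, both lie in some M_j with j > i. Moving f(M_j) into M_{j+1} over M_j shows that q↾M_{j+1} λ-splits over M_i. So we can choose a subsequence of length τ witnessing τ ∉ 𝓛_λ, a contradiction.

Thus δ ≤ ν. By Theorem 2.1(b), δ carries a uniform τ-indecomposable ultrafilter. Each hypothesis excludes this.

- Under (i), δ = ℵ_n for some n. For regular σ, every σ⁺-decomposable ultrafilter is σ-decomposable [KP, Theorem 2.1]. So a uniform ultrafilter on δ is τ-decomposable.
- Under (ii), the ultrafilter is nonprincipal and countably complete. So some cardinal ≤ δ is measurable.
- Under (iii), Donder [Do, Theorem 4.5] shows that every uniform ultrafilter on δ is (ω, σ)-regular for all σ < δ. In particular it is τ-decomposable.

It remains to prove stability in all large λ = λ^{<τ}.

**Stability under (iii).** SCH holds by the covering theorem of Dodd and Jensen [DJ]. Every large λ with cf λ > μ therefore satisfies λ^μ = λ, and is a stability cardinal by F2. If λ = λ^{<τ} is large and cf λ ≤ μ, then λ is a limit of stability cardinals and cf λ ≥ τ. So F5 applies.

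**Stability under (i) or (ii).** In both cases, every cardinal in the interval [τ, ν] has cofinality at least τ. Put τ′ = max(τ, ν⁺), and take ρ′ > τ′ as in F6.

To each set Z of size < ρ′, assign a model of size < ρ′ containing Z, together with one realization of each type over Z. The closure of a set of size < τ under this assignment is a ρ′-saturated model of size at most ϑ = 2^{ρ′}.

Let λ = λ^{<τ} ≥ 2^{2^ϑ}, and let {a_α : α < λ} be a model. For s ∈ [λ]^{<τ}, let M_s be the closure of {a_α : α ∈ s}. For S ⊆ λ, let M_S be the directed union of the M_s with s ∈ [S]^{<τ}. It suffices to show that there are at most λ types over M_λ.

If τ ≤ |S| ≤ ν, write S as an increasing union of cf |S| sets S_i of smaller size. Since cf |S| ≥ τ,
$$M_S=\bigcup_i M_{S_i}.\tag{$*$}$$
By induction and F6, M_S is ρ′-saturated whenever |S| < τ′.

Fix q ∈ S(M_λ). Say that S *supports* q if every restriction of q to a set of size ≤ ν is realized in M_S.

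Some S of size < τ′ supports q. Otherwise, choose increasing sets S_i (i < τ′) of size < τ′, and sets A_i ⊆ M_{S_{i+1}} of size ≤ ν, such that M_{S_i} omits q↾A_i. By F6, the union of the M_{S_i} realizes q over ⋃ A_i. The realization lies in some M_{S_i}, a contradiction.

Take a support S of least size. If |S| ≥ τ, then |S| ≤ ν and (∗) applies. Choose a witness that each S_i is not a support. The union of these witnesses has size ≤ ν and shows that S is not a support. Hence |S| < τ.

For a type supported by S, the sets of realizations in M_S of its restrictions of size ≤ ν generate a proper filter on M_S. By tameness, different types give different filters. So there are at most λ^{<τ}·2^{2^ϑ} = λ types. ∎

## 7. Proofs of Theorems B and C

We attach to each element g of a model a function δ → V modulo U, while hiding all its representatives. The use of torsors for such a purpose follows Hart and Shelah [HS].

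### The class K_U

Put
$$\Omega=\{(S,j): j\in S\subseteq\delta,\ S\notin U\}.$$
Call F ⊆ Ω *thin* if {j : (S, j) ∈ F} is finite for every S. For each j < δ, the set F_j of all pairs in Ω with second coordinate j is thin.

Let V be an 𝔽₂-vector space, G a set, and z = (z_g)_{g∈G} a family in V^δ. Write V^{(F)} for the space of finitely supported functions F → V. The structure M(V, G, z) has sorts V, G and T_F = G × V^{(F)} for each thin F. Its operations are:

- the vector space operations on V;
- the projections T_F → G;
- the restrictions T_F → T_{F′}, for F′ ⊆ F;
- for each point of F, the action of V on T_F by addition at that coordinate;
- for each j, the map T_{F_j} → V given by (g, w) ↦ z_g(j) + ∑_S w(S, j).

Let K_U be the class of isomorphic copies of these structures, ordered by substructure.

A *section* over g is a family of elements t_F ∈ T_F above g that is compatible with the restrictions. In M(V, G, z), sections are the functions u : Ω → V that are finitely supported on every thin set. Equivalently, u(S, ·) = 0 for all but finitely many S. Put ε(u)(j) = ∑_S u(S, j). This function vanishes on a set in U.

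Choosing a section as origin over each g gives a presentation of the model. Changing the origin by u replaces z_g by z_g + ε(u). Thus z_g/U is intrinsic.

If M ⊆ N are in K_U, every section in M is a section in N. So every presentation of M extends to a presentation of N in which the inclusion is the obvious one.

Choosing presentations coherently along a chain shows that K_U is closed under unions. Coherence and smoothness are immediate. Closing a set under the values of the z_g gives LS(K_U) = 2^{2^δ}, the size of the language.

Two extensions of M(V, G, z) have a *free amalgam*, with vector space V₁ ⊕_V V₂ and index set G₁ ⊔_G G₂. It does not depend on the presentations, because a change of section in either factor is a change of section in the amalgam. So K_U is an AEC with amalgamation, joint embedding and arbitrarily large models.

### Tameness

Let b ∈ N ⊇ M, and write V^N = V^M ⊕ V′. The element b involves at most one g, its function z_g, and finitely many further vectors. Therefore, for every sufficiently large M₀ ⊆ M of size ≤ LS(K_U), there is N₀ ⊇ M₀ containing b such that N contains the free amalgam of M and N₀ over M₀.

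Choose one M₀ that works for both b and b′, with corresponding models N₀ and N₀′. If b and b′ have the same type over M₀, amalgamate N₀ and N₀′ into a model L so as to identify them. The free amalgam of M and L over M₀ shows that they have the same type over M.

### Counting types

Let ‖M‖ = λ ≥ 2^{2^δ}, and put V = V^M. Vectors, elements of M, and elements above some g ∈ G^M have at most λ types over M.

Consider b ∈ T_F above g ∉ G^M. The case b = g amounts to F = ∅. Choose a section through b, so that b = (g, 0). Write z_g = m + m′ with m ∈ V^δ and m′ ∈ (V′)^δ. The type of b is determined by F, by m, and by the linear relations among the m′(j). Moreover, we may change m by ε(u) for any V-valued section u that vanishes on F.

The set J = {j : F_j ⊆ F} is finite. Otherwise it would contain an infinite S ∉ U, contrary to thinness.

Let w ∈ V^δ have support S ∉ U disjoint from J. We claim that w = ε(u) for a section u vanishing on F. For j ∈ S, put u(S, j) = w(j) when (S, j) ∉ F. For each of the finitely many remaining j ∈ S, place w(j) at some point of F_j ∖ F. Let u be zero elsewhere. This proves the claim.

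So the type depends on m only through m/U and m↾J. Hence |S(M)| ≤ |λ^δ/U|.

Conversely, if |V| = λ, then new elements g with z_g ∈ V^δ have different types over M whenever the z_g differ modulo U. This proves the formula in Theorem C.

### Proof of Theorem B

Necessity is Theorem 2.1(b).

For sufficiency, choose the given ultrafilters U_δ for δ ∈ B. Let a model of K consist of a pure set and one model of each K_{U_δ}, in disjoint sorts. Types are computed in the relevant component, so K is a stable tame class.

By the formula and Lemma 2.2, K is stable in a large singular strong limit of cofinality σ exactly when σ ∉ B. By F5, Theorem 2.1(b) and Lemma 2.2, this happens exactly when σ ∈ χ(K). Here we use that a uniform ultrafilter on a regular σ is σ-decomposable. ∎

### End of the proof of Theorem C

Let U be a δ-complete uniform ultrafilter on a measurable cardinal δ. By the preceding proof, χ(K_U) consists of all regular cardinals except δ. So it has a gap.

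The class K_U is stable in large strong limits of cofinality ω, and unstable in those of cofinality δ. No condition λ^{<τ} = λ has this behaviour.

Conversely, by Theorem A(2)(iii), a gap or a failure of the spectrum formula yields an inner model with a measurable cardinal. ∎

## 8. Proof of Theorem D

Definability of ℵ₀-stable classes appears in Shelah–Vasey [SV], and upward absoluteness of ℵ₀-stability in Larson–Shelah [LS]. We combine these ideas with tameness and a collapse.

Suppose a model M⁰ = {m_α : α < λ} of uncountable size λ has more than λ types. Work in an ℵ₁-saturated extension containing elements a_ξ (ξ < λ⁺) with distinct types over M⁰.

Consider only countable models that embed in this extension. Call N *limit over M* if it is the union of an ω-sequence of successive universal extensions starting at M. Call N a *limit model* if it is limit over some M. By back and forth, limit models are unique up to isomorphism, and models limit over M are unique over M.

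Fix a limit model A and a model B that is limit over A. For countable structures, define:

- M ⊲ N if (N, M) ≅ (B, A);
- M ⊴ N if M ⊆ N and some N′ satisfies M ⊲ N′ and N ⊲ N′.

Both relations are Σ¹₁ in a code for (B, A). In the ground model, M ⊴ N holds exactly when M ≺ N are limit models. So the following statements are true.

1. The relation ⊴ is transitive.
2. If M_n ⊲ M_{n+1}, N_n ⊲ N_{n+1} and M_n ⊴ N_n for all n, then ⋃ M_n ⊴ ⋃ N_n.
3. If M ⊴ N and M ⊲ N′, then some embedding f : N → N′ over M has f(N) ⊴ N′.

They are Π¹₂, so by Shoenfield absoluteness they hold in every forcing extension.

For finite s ⊆ λ, choose limit models
$$M_s\supseteq\{m_\alpha:\alpha\in s\},\qquad N^\xi_s\supseteq M_s\cup\{a_\xi\},$$
such that M_s ⊲ M_t and N^ξ_s ⊲ N^ξ_t whenever s ⊊ t. For infinite S ⊆ λ, let M_S and N^ξ_S be the corresponding directed unions.

Now force with Col(ω, λ). In the extension, λ is an increasing union of ω finite sets. By (2), M_λ ⊴ N^ξ_λ. Passing to a subsequence, (2) also gives N^ξ_S ⊴ N^ξ_λ for every infinite ground-model set S ⊆ λ.

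Choose N′ with M_λ ⊲ N′. By (3), there are embeddings f_ξ : N^ξ_λ → N′ over M_λ with images ⊴ N′. The ground-model λ⁺ remains uncountable. So f_ξ(a_ξ) = f_ζ(a_ζ) for some ξ ≠ ζ.

By tameness in the ground model, there is a countably infinite S there such that a_ξ and a_ζ have different types over M_S. By (1), the forcing extension satisfies the following statement:

> There are embeddings of N^ξ_S and N^ζ_S into a countable N′, with images ⊴ N′, that agree on M_S and identify a_ξ with a_ζ.

This statement is Σ¹₁ in ground-model reals, so it holds in the ground model. There it says that a_ξ and a_ζ have the same type over M_S, a contradiction. ∎
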